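\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\fan}{\mathrm{Fan}}
\newcommand{\bx}{\mathrm{Box}}
\newcommand{\hA}{\widehat{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the density Halpern--L\"{a}uchli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the density Halpern--L\"{a}uchli Theorem of Dodos, Kanellopoulos and
Karagiannis: a set of positive upper density in the level product of finitely many homogeneous trees contains the
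level product of infinite strong subtrees with a common level set.

The proof uses H\"{o}lder's inequality and one extremal choice, and no result from Ramsey Theory. It also gives the
uniform finite version of the theorem, with a bound which is polynomial in the reciprocal of the density.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Statement of the problem and the main result}

The Halpern--L\"{a}uchli Theorem \cite{HL} concerns finite colorings of the \textit{level product}
\[ \bigcup_{n\in\nn} T_1(n)\times\dots\times T_d(n) \]
of trees $T_1,\dots,T_d$. Here every node of a tree $T$ has finitely many predecessors, and $T(n)$ is the set of nodes
with exactly $n$ of them. R.~Laver conjectured that the theorem has a density version. R.~Bicker and B.~Voigt \cite{BV}
showed that the right setting for the conjecture is that of homogeneous trees, and they settled the case of one tree.

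A tree $T$ is \textit{homogeneous} if it has one root and all its nodes have the same finite number $b\geq 2$ of
immediate successors, the \textit{branching number} of $T$. A subset $S$ of $T$, with the induced order, is a
\textit{strong subtree} with \textit{level set} $\{l_0<l_1<\cdots\}$ if it has one root, $S(k)\subseteq T(l_k)$ for all
$k\in\nn$, and for each $s\in S$ every immediate successor of $s$ in $T$ has exactly one immediate successor of $s$ in
$S$ at or above it. Laver's conjecture was proved by P.~Dodos, V.~Kanellopoulos and N.~Karagiannis
\cite[Theorem 2]{DKK}.

\begin{thm} \label{main}
Let $d\geq 1$, let $T_1,\dots,T_d$ be homogeneous trees, and let $D$ be a subset of their level product with
\[ \limsup_{n\to\infty} \frac{|D\cap (T_1(n)\times\dots\times T_d(n))|}{|T_1(n)\times\dots\times T_d(n)|}>0. \]
Then $D$ contains the level product of some strong subtrees $S_1\subseteq T_1,\dots,S_d\subseteq T_d$ which have the
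same infinite level set.
\end{thm}

We know of two earlier proofs. The one in \cite{DKK} is an induction on $d$. It starts from the theorem of Bicker and
Voigt, and its inductive step makes repeated use of the Halpern--L\"{a}uchli Theorem and of partition results of
K.~Milliken for strong subtrees. The other, due to Dodos, Kanellopoulos and K.~Tyros \cite[\S 11]{DKT2}, deduces
Theorem~\ref{main} from the density Carlson--Simpson Theorem, a much stronger result which contains the density
Hales--Jewett Theorem. The same authors proved a uniform finite version of Theorem~\ref{main} in \cite{DKT1}, by a
density increment argument whose bounds are of Ackermann type in $d$.

The purpose of this paper is to prove Theorem~\ref{main} directly. The argument treats all $d$ at once, and the only
results it quotes are H\"{o}lder's inequality and the inequality between the arithmetic and geometric means.

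\subsection{Outline of the argument}

Let $b_i$ be the branching number of $T_i$, and suppose that $t=(t_1,\dots,t_d)\in D$ is to be the tuple of roots of
$S_1,\dots,S_d$. To form the next level we must pick one node above each immediate successor of each $t_i$, so that the
resulting $b_1\times\dots\times b_d$ box lies in $D$. The successful choices form a subset $\fan(D,t)$ of a level product
of $b_1+\dots+b_d$ trees. We show that for some $t\in D$ this set again has positive upper density. Theorem~\ref{main}
follows by iteration.

To find $t$, we keep finitely many levels of $D$ and count \textit{all} boxes in $D$ above $t$, whether or not they
branch correctly at $t$. We choose $t$ to maximize the normalized count and, subject to this, to be as high as possible.
The boxes strictly above $t$ fall into $K=\prod_i b_i^{b_i}$ classes, according to the directions in which their nodes
leave $t$, and one class is $\fan(D,t)$. By H\"{o}lder's inequality, the normalized count of every class is less than the
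maximum. On the other hand, the mean of these $K$ numbers is the maximum minus $\mathbf{1}_D(t)$. So $t\in D$, and no
class is more than $K$ below the maximum.

This extremal argument (Proposition~\ref{key}) is the new step. The other ingredients are known.
Lemma~\ref{holder} is a form of the Gowers--Cauchy--Schwarz inequality for box norms \cite{Go,Ha}, with its usual proof;
see, e.g., \cite[Proposition 2.1]{DKKa} for the case of equal even $b_i$. Corollary~\ref{boxes}(a) is the counting form of
a theorem of P.~Erd\H{o}s \cite{E}. Measuring a subset of a tree by the sum of its level densities comes from the work of
H.~Furstenberg and B.~Weiss \cite{FW} and of J.~Pach, J.~Solymosi and G.~Tardos \cite{PST}; the latter treat a single
finite tree by a short recursion on this quantity. The passage from $d$ trees to $\sum_i b_i$ trees is standard in
coloring arguments (see \cite{Mi} and \cite[\S 3]{DKK}), and our last step is a simple analogue of the ``unfolding'' in
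\cite[\S 5]{DKK}.

\subsection{Organization of the paper}

Notation is fixed in \S 2. All estimates are in \S 3, and the subtrees are assembled in \S 4. The finite version is
derived in \S 5.


\section{Background material}

We write $\nn=\{0,1,\dots\}$ and $[b]=\{0,\dots,b-1\}$. Averages over finite sets, denoted by $\ave$, are uniform. The set
of finite words over a set $A$ is $A^{<\nn}$, the empty word is $\varnothing$, the length of a word $t$ is $|t|$, and
concatenation is written as juxtaposition. A homogeneous tree with branching number $b$ is isomorphic to $[b]^{<\nn}$
ordered by end-extension, so it suffices to consider these trees.

\subsection{Level products as sets of words}

An \textit{alphabet} will mean a product $A=\prod_{i\in I}[b_i]$, where $I$ is finite and nonempty and each $b_i\geq 2$.
We identify a word $t\in A^n$ with the family $(t_i)_{i\in I}$ of its coordinate words $t_i\in[b_i]^n$. In this way
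$A^{<\nn}$ is the level product of the trees $[b_i]^{<\nn}$, and concatenation acts coordinatewise.

\subsection{Density and weight}

For $D\subseteq A^{<\nn}$, $n\in\nn$ and $t\in A^{<\nn}$ put
\[ \dens_n(D)=\frac{|D\cap A^n|}{|A^n|} \qquad\text{and}\qquad D_t=\{y\in A^{<\nn}: ty\in D\}. \]
We call $D$ \textit{dense} if $\limsup_n \dens_n(D)>0$. The \textit{weight} of a finite set $D$ is
$w(D)=\sum_n \dens_n(D)$. Sorting the nonempty words by their first letter gives
\begin{equation} \label{rec}
w(D)=\mathbf{1}_D(\varnothing)+\ave_{a\in A}\, w(D_a).
\end{equation}
Densities and weights of sets of words are always computed over their own alphabet.


\section{Boxes and fans}

\subsection{Definitions}

Throughout this section $A=\prod_{i\in I}[b_i]$ is an arbitrary alphabet. Repeating its $i$-th factor $b_i$ times, for
each $i$, we get a new alphabet
\[ \hA=\prod_{i\in I,\ p\in[b_i]} [b_i]. \]
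A word $x\in\hA^n$ is a family of words $x_{i,p}\in[b_i]^n$. We picture it as the possibly degenerate box
$\prod_{i\in I}\{x_{i,p}:p\in[b_i]\}$, whose points are
\[ x(a)=(x_{i,a_i})_{i\in I}\in A^n \qquad (a\in A). \]
In particular, $\sigma(a)\in A$ for every letter $\sigma\in\hA$, and $(\sigma x)(a)=\sigma(a)\,x(a)$. The letter
$\iota\in\hA$ given by $\iota_{i,p}=p$ satisfies $\iota(a)=a$ for all $a\in A$.

\begin{defn}
For $D\subseteq A^{<\nn}$ and $t\in A^{<\nn}$ let
\begin{align*}
\bx(D) &= \{x\in\hA^{<\nn}: x(a)\in D \text{ for all } a\in A\},\\
\fan(D,t) &= \{x\in\hA^{<\nn}: t\,a\,x(a)\in D \text{ for all } a\in A\}.
\end{align*}
\end{defn}

Both sets are finite when $D$ is finite.

\subsection{A consequence of H\"{o}lder's inequality}

\begin{lem} \label{holder}
Let $E^a\subseteq A^{<\nn}$ for each $a\in A$, and let
\[ X=\{x\in\hA^{<\nn}: x(a)\in E^a \text{ for all } a\in A\}. \]
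Then $\dens_n(X)\leq \prod_{a\in A}\dens_n\big(\bx(E^a)\big)^{1/|A|}$ for every $n\in\nn$.
\end{lem}

\begin{proof}
Choose $x\in\hA^n$ uniformly at random, so that the words $x_{i,p}$ are independent and uniform. For a map
$\phi:A\to A$ let $P(\phi)$ be the probability that $x(a)\in E^{\phi(a)}$ for all $a\in A$. Let $\pi_{i,p}:A\to A$ be the
map which resets the $i$-th coordinate to $p$. We claim that for every $\phi$ and every $i\in I$,
\begin{equation} \label{one}
P(\phi)\leq \prod_{p\in[b_i]} P(\phi\circ\pi_{i,p})^{1/b_i}.
\end{equation}
Condition on the family $z$ of all $x_{j,q}$ with $j\neq i$. If $a_i=p$, then $x(a)$ is determined by $z$ and $x_{i,p}$.
Let $Y_p(z)$ be the set of values of $x_{i,p}$ for which $x(a)\in E^{\phi(a)}$ whenever $a_i=p$, and let $g_p(z)$ be the
density of $Y_p(z)$ in $[b_i]^n$. The event defining $P(\phi)$ says that $x_{i,q}\in Y_q(z)$ for all $q\in[b_i]$. The event
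defining $P(\phi\circ\pi_{i,p})$ says that $x_{i,q}\in Y_p(z)$ for all $q\in[b_i]$. Hence
\[ P(\phi)=\ave_z\prod_{p\in[b_i]} g_p(z) \qquad\text{and}\qquad P(\phi\circ\pi_{i,p})=\ave_z\, g_p(z)^{b_i}, \]
and \eqref{one} is H\"{o}lder's inequality.

Start with $P(\mathrm{id})=\dens_n(X)$ and, for each $i\in I$ in turn, apply \eqref{one} to every factor. At the end all
coordinates have been reset, so the maps which remain are the constant ones, each occurring once with exponent $1/|A|$.
If $\phi$ is constant with value $a$, then $P(\phi)=\dens_n(\bx(E^a))$.
\end{proof}

\begin{cor} \label{boxes}
The following hold.
\begin{enumerate}
\item[(a)] $\dens_n(\bx(D))\geq \dens_n(D)^{|A|}$ for all $D\subseteq A^{<\nn}$ and $n\in\nn$.
\item[(b)] If the sets $E^a$ in Lemma~\ref{holder} are finite, then $w(X)\leq\max_{a\in A} w(\bx(E^a))$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take one of the sets $E^a$ to be $D$ and the others to be $A^{<\nn}$. For (b), bound the geometric mean in
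Lemma~\ref{holder} by the arithmetic mean and sum over $n$. This gives $w(X)\leq\ave_{a\in A}\, w(\bx(E^a))$.
\end{proof}

\subsection{Selection of a root}

We come to the main point.

\begin{prop} \label{key}
Every nonempty finite set $D\subseteq A^{<\nn}$ has an element $t$ with
\[ w\big(\fan(D,t)\big)\geq w\big(\bx(D)\big)-|\hA|. \]
\end{prop}

\begin{proof}
For $t\in A^{<\nn}$ put $f(t)=w(\bx(D_t))$. Then $f(t)>0$ exactly when $D_t$ is nonempty, which happens for a nonempty
finite set of words $t$. So $f$ has a maximum $M\geq f(\varnothing)=w(\bx(D))$, and we may choose a word $t$ of greatest
length with $f(t)=M$.

Let $B=\bx(D_t)$. Then $\varnothing\in B$ if and only if $t\in D$, and so \eqref{rec}, over the alphabet $\hA$, reads
$M=\mathbf{1}_D(t)+\ave_{\sigma\in\hA}\, w(B_\sigma)$. That is,
\begin{equation} \label{deficit}
\sum_{\sigma\in\hA}\big(M-w(B_\sigma)\big)=|\hA|\cdot\mathbf{1}_D(t).
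\end{equation}
For every letter $\sigma\in\hA$ we have
\[ B_\sigma=\{x\in\hA^{<\nn}: x(a)\in D_{t\sigma(a)} \text{ for all } a\in A\}. \]
The words $t\sigma(a)$ are longer than $t$. Thus, by Corollary~\ref{boxes}(b),
\[ w(B_\sigma)\leq\max_{a\in A} f\big(t\sigma(a)\big)<M. \]
All terms of the sum in \eqref{deficit} are therefore positive. It follows that $t\in D$ and that each term is at most
$|\hA|$. Since $B_\iota=\fan(D,t)$, the term $\sigma=\iota$ gives the result.
\end{proof}

\begin{cor} \label{step}
If $D\subseteq A^{<\nn}$ is dense, then $\fan(D,t)$ is dense for some $t\in D$.
\end{cor}

\begin{proof}
Suppose instead that $\dens_n(\fan(D,t))\to 0$ for every $t\in D$. Fix $\ee>0$ such that $\dens_n(D)\geq\ee$ for
infinitely many $n$, and an integer $r$ with $r\ee^{|A|}>|\hA|+1$. Since each $A^n$ is finite, we can successively choose
$n_1<\dots<n_r$ so that, for every $j$, we have $\dens_{n_j}(D)\geq\ee$ and
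\[ \dens_{n_j-|t|-1}\big(\fan(D,t)\big)\leq 1/r \quad\text{for all } t\in D \text{ with } |t|\in\{n_1,\dots,n_{j-1}\}. \]
Let $C=D\cap(A^{n_1}\cup\dots\cup A^{n_r})$. If $t\in C$, then every word of $\fan(C,t)$ lies in $\fan(D,t)$ and has
length $n_j-|t|-1$ for some $n_j>|t|$. Hence $w(\fan(C,t))\leq 1$ for all $t\in C$. But Corollary~\ref{boxes}(a) gives
$w(\bx(C))\geq r\ee^{|A|}>|\hA|+1$, contrary to Proposition~\ref{key}.
\end{proof}


\section{Proof of Theorem \ref{main}}

We may assume that $T_i=[b_i]^{<\nn}$ for $1\leq i\leq d$. Then $D$ is a dense set of words over
$A_0=[b_1]\times\dots\times[b_d]$.

\subsection*{Step 1: iterating the selection}

Set $A_{k+1}=\widehat{A_k}$ and $D^0=D$. By Corollary~\ref{step}, we may recursively choose words $t^k$ and dense sets
$D^k\subseteq A_k^{<\nn}$ such that
\begin{equation} \label{iter}
t^k\in D^k \qquad\text{and}\qquad D^{k+1}=\fan(D^k,t^k)
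\end{equation}
for all $k\in\nn$. We index the coordinates of $A_k$ by the pairs $(i,u)$ with $1\leq i\leq d$ and $u\in[b_i]^k$, writing
$(i,\varnothing)$ for $i$ and $(i,up)$ for $((i,u),p)$. The factor of $A_k$ with index $(i,u)$ is $[b_i]$.

\subsection*{Step 2: definition of the subtrees}

For each $i$ define maps $c_i,\Phi_i:[b_i]^{<\nn}\to T_i$ by the recursion
\[ c_i(\varnothing)=\varnothing, \qquad \Phi_i(u)=c_i(u)\,t^{|u|}_{i,u}, \qquad c_i(up)=\Phi_i(u)\,p \quad (p\in[b_i]), \]
and let $S_i$ be the range of $\Phi_i$. The word $\Phi_i(up)$ extends $\Phi_i(u)\,p$. Moreover, if $|u|=k$, then
$\Phi_i(u)$ has length $l_k=k+|t^0|+\dots+|t^k|$, which depends only on $k$. So $S_i$ is a strong subtree of $T_i$ with
level set $\{l_0<l_1<\cdots\}$, and $S_i(k)=\Phi_i([b_i]^k)$.

\subsection*{Step 3: the level product lies in $D$}

We show by induction on $k$ that
\begin{equation} \label{unfold}
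\big(c_i(u_i)\,x_{i,u_i}\big)_{i=1}^d\in D \quad\text{for all } x\in D^k \text{ and } u_1\in[b_1]^k,\dots,u_d\in[b_d]^k.
\end{equation}
For $k=0$ this holds because $D^0=D$. Assume it for $k$, and let $x\in D^{k+1}$, $u_i\in[b_i]^k$ and $p_i\in[b_i]$. Choose a
letter $a\in A_k$ with $a_{i,u_i}=p_i$ for every $i$. By \eqref{iter}, the word $y=t^k\,a\,x(a)$ belongs to $D^k$, and
\[ c_i(u_i)\,y_{i,u_i}=c_i(u_i)\,t^k_{i,u_i}\,p_i\,x_{i,u_ip_i}=c_i(u_ip_i)\,x_{i,u_ip_i}. \]
Thus \eqref{unfold} for $y$ and $u_1,\dots,u_d$ is \eqref{unfold} for $x$ and $u_1p_1,\dots,u_dp_d$, and the induction is
complete.

Taking $x=t^k$ in \eqref{unfold}, we get $S_1(k)\times\dots\times S_d(k)\subseteq D$ for every $k\in\nn$. This proves
Theorem~\ref{main}. \qed


\section{Comments}

The loss in Proposition~\ref{key} does not depend on which levels the set occupies. Iterating the proposition itself, in
place of Corollary~\ref{step}, we therefore recover the uniform finite theorem of \cite{DKT1}. The resulting bound is a
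tower of exponentials of fixed height in all the parameters, and is polynomial in $1/\ee$. By a strong subtree of
\textit{height} $k$ we mean the first $k$ levels of a strong subtree.

\begin{thm} \label{finite}
Let $T_1,\dots,T_d$ be homogeneous trees with branching numbers $b_1,\dots,b_d$, and put
$N_j=\prod_{i=1}^d b_i^{\,b_i^j}$ for $j\in\nn$. Let $k\geq 2$, let $0<\ee\leq 1$, and let $L\subseteq\nn$ be finite with
\[ |L|\geq N_{k-1}\,(2/\ee)^{N_0N_1\cdots N_{k-2}}. \]
If a subset $D$ of the level product has density at least $\ee$ in $T_1(n)\times\dots\times T_d(n)$ for each $n\in L$, then
$D$ contains the level product of strong subtrees of height $k$ with a common level set.
\end{thm}

\begin{proof}
We keep the notation of \S 4, so that $|A_j|=N_j$. Put $\ell=|L|$, $\eta_0=\ee/2$ and $\eta_{j+1}=\eta_j^{N_j}$. The
hypothesis says that $\eta_{k-1}\ell\geq N_{k-1}$, and so $\eta_j\ell\geq N_j$ for all $j\leq k-1$.

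For $j\leq k-1$ we construct a set $D^j\subseteq A_j^{<\nn}$ which meets at most $\ell$ levels and has weight at least
$2\eta_j\ell$. Let $D^0$ consist of the words of $D$ with length in $L$. Given $D^j$ with $j<k-1$,
Corollary~\ref{boxes}(a) and convexity yield
\[ w\big(\bx(D^j)\big)\geq\sum_n\dens_n(D^j)^{N_j}\geq \ell\,(2\eta_j)^{N_j}\geq 4\eta_{j+1}\ell. \]
By Proposition~\ref{key}, there is $t^j\in D^j$ such that $D^{j+1}=\fan(D^j,t^j)$ has weight at least
$4\eta_{j+1}\ell-N_{j+1}\geq 2\eta_{j+1}\ell$. This set also meets at most $\ell$ levels.

Finally, $D^{k-1}$ is nonempty, and we pick any $t^{k-1}\in D^{k-1}$. Steps 2 and 3 of \S 4, restricted to words $u$ of
length less than $k$, give the required subtrees.
\end{proof}


\end{document}
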